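# AUTOMATIC STRUCTURES OF GARSIDE TYPE FOR ALL LINK GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torus link groups are Garside groups, but a link group with trivial centre cannot be one. We show that supplying a centre always suffices: for every link, the product of the link group with $\mathbb Z$ is a Garside group. Every link group therefore has a geodesic biautomatic structure that is read from a finite lattice. We also determine the hyperbolic and non-geometric 3-manifolds whose group becomes Garside in this way.

Key words: knot and link groups; Garside groups; automatic groups; relatively hyperbolic groups; graph manifolds.

MSC 2020: 20F36, 20F65, 20F67, 57K10, 57K30.

## Introduction

Link groups are biautomatic by a theorem of Epstein and Thurston [Ep], whose proof does not describe the automata. Picantin [Pi2] described them for torus links by proving that their groups are Garside groups, so that Dehornoy's construction [De] applies. Haladjian [Ha] extended this to all Seifert links. No other link group is Garside, because no other has a nontrivial centre [BM]. Haettel and Huang [HH2] introduced the idea of supplying a centre by taking the product with $\mathbb Z$. They carried it out for surface groups, groups with suitable systolic presentations, and certain Artin groups. We prove that it works for every link.

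**Theorem A.** *Let $\Gamma$ be the group of any link in $S^3$. Then $\Gamma\times\langle z\rangle$ is the group of fractions of a Garside monoid with Garside element $z$.*

So every link group has automata of the kind found for torus links. They can be computed from a diagram, although we give no closed formula for them. Theorem A does not extend to all 3-manifolds, and we find the exact obstruction.

**Theorem B.** *Let $M$ be a compact orientable irreducible 3-manifold with empty or toral boundary, which is neither a Seifert nor a Sol manifold. Then $\pi_1M\times\mathbb Z$ is a Garside group if and only if the Seifert pieces of $M$ satisfy the linear condition $(*)$ of Section 4.*

We use the dictionary between Garside categories, lattices and complexes due to Bessis [Be] and to Haettel and Huang [HH1]. Our completion argument is an order-theoretic counterpart of work on injective hulls and Helly groups [La, CC], and in particular of the combination theorem of Osajda and Valiunas [OV]. Condition $(*)$ resembles the Buyalo–Kobel'skii–Neumann equations [BS].

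Section 1 recalls the background. Section 2 turns an action on a lattice with finitely many orbits into a transitive one. Section 3 builds lattices for relatively hyperbolic groups. Section 4 treats graph manifolds and proves Theorem A, and Section 5 completes Theorem B. Three verifications are deferred to the Appendix.

## 1. Background from Garside theory

Throughout, $z$ is a central element of infinite order in a group $G$, and $\Gamma=G/\langle z\rangle$.

### *Periodic lattices*

**Definition.** A *periodic poset* is a poset with finite intervals and an automorphism $z$ such that $x<zx$ and, for all $x,y$, we have $y\le z^nx$ for some $n$. A *model* for $G$ is a periodic lattice on which $G$ acts with finite stabilisers and finitely many orbits, the element $z$ acting as $z$.

Write a periodic poset as $X\times\mathbb Z$, with $z$ the shift. Let $d(x,y)$ be the least $t$ with $(x,0)\le(y,t)$, and put
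$$\rho(x,y)=d(x,y)+d(y,x),\qquad [a,x,b]=d(a,x)+d(x,b)-d(a,b).$$
These two functions do not depend on the chosen splitting. The first is a metric. The second is nonnegative and 1-Lipschitz in each variable.

For a periodic lattice $L$, let $X(L)$ be the complex with vertex set $X$ whose simplices are the $z$-invariant chains. The link $\mathrm{Lk}(o)$ of a vertex is the order complex of the open interval $(o,zo)$. Distances in a link are measured in its 1-skeleton.

**Lemma 1.1.** *Let $o$ be a vertex of $X(L)$.*

*(i) If $[p,o,q]>0$, then some neighbour $y$ of $o$ satisfies $[p,y,q]<[p,o,q]$.*

*(ii) There is a map $\theta:X\setminus\{o\}\to\mathrm{Lk}(o)$, fixing the neighbours of $o$, such that $\theta(p)$ and $\theta(q)$ are at distance at most 2 when $[p,o,q]>0$, and also when $p,q$ are adjacent.*

*Proof.* Lift $o$ to $L$. Let $\check p$ be the largest lift of $p$ below $zo$, and $\hat q$ the smallest lift of $q$ above $o$. The inequality $[p,o,q]>0$ means $\check p\le\hat q$, and it gives
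$$o<\check p\vee o\le\hat q\wedge zo<zo .$$
Take $y=\check p\vee o$ and $\theta(q)=\hat q\wedge zo$. Since $[p,o,p]>0$, the element $y$ lies below both $\theta(p)$ and $\theta(q)$. If $p,q$ are adjacent, then $[p,o,q]+[q,o,p]\ge1$, so one of these terms is positive. □

The proof also shows that every element covering $o$ lies below $zo$. Hence, if $G$ acts simply transitively on a model, then $\{g:o\le go\}$ is a Garside monoid with Garside element $z$ and group of fractions $G$.

If $x\le y$ and $zx\not\le y$, the elements $y\wedge z^ix$, for $i\ge0$, form the *normal path* from $x$ to $y$ in $X(L)$. It has length $\rho(x,y)$, so it is a geodesic. If $y\le y'\le zy$, then
$$y\wedge z^ix\le y'\wedge z^ix\le z(y\wedge z^{i-1}x)\quad(i\ge1),\tag{1.1}$$
provided $y'\le zy$ is read together with $z^ix=z\cdot z^{i-1}x$. Thus normal paths from $x$ to the two ends of an edge bound a strip of triangles, and $X(L)$ is simply connected.

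### *Recognising periodic lattices*

A *cyclic complex* is a complex made of simplices, possibly with faces identified, in which the vertices of each simplex are cyclically ordered, compatibly with faces. The simplices of its links are then linearly ordered. Call it *good* if each link is the order complex of a finite poset that becomes a lattice when a least and a greatest element are added. This last condition means that $a,a'\le b,b'$ implies $a,a'\le c\le b,b'$ for some $c$.

**Proposition 1.2** (compare [Be], [HH1]). *A simply connected good complex $Y$ equals $X(L(Y))$ for a periodic lattice $L(Y)$. Suppose that $\Gamma$ acts properly and cocompactly on $Y$. If there is an equivariant map of cyclic complexes $X(L)\to Y$, where $L$ is a model for $G$, then $L(Y)$ is a model for $G$.*

*Proof.* Form a germ whose arrows are the identities, the oriented edges, and one arrow $z$ at each vertex. Put $e\bar e=z$, where $\bar e$ is the reverse of $e$, and put $rs=\bar t$ for each positive triangle $(r,s,t)$. Since the links are order complexes, this germ is associative and cancellative. The arrows leaving a vertex form a finite lattice, and so do those entering it.

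An associative, left-cancellative, right-Noetherian germ with right lcms is a Garside germ [DDM, Corollary 5.25]. So our germ is the germ of simple elements of a Garside category. Let $L(Y)$ be the lattice of arrows leaving a base vertex in the groupoid of fractions. Killing $z$ in this groupoid gives the edge-path groupoid of $Y$, so $X(L(Y))=Y$.

Thus $L(Y)$ is the free $\langle z\rangle$-set over the vertices of $Y$, with transport along edges, that satisfies $e\bar e=z$ and $rst=z$. It is unique up to powers of $z$. Hence the given map lifts to $L\to L(Y)$, and each $g\in G$ acts on $L(Y)$ by the unique lift compatible with its action on $L$. □

### *Completion*

A *cut* of a periodic poset $P$ is a pair $(A,B)$ of nonempty subsets such that $A$ is the set of lower bounds of $B$, and $B$ is the set of upper bounds of $A$. The cuts form a lattice $\bar P\supseteq P$, the Dedekind–MacNeille completion.

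**Lemma 1.3.** *Let $G$ act on $P$ with finite stabilisers and finitely many orbits. Then $\bar P$ is a model, provided the following conditions hold.*

*(J) There is an $n$ such that each cut $(A,B)$ satisfies $A\le z^nm$ and $m\le B$ for some $m\in P$.*

*(S) For all $m\in P$ and all $n$ there is a finite set $W\subset P$ such that $a\le z^nm$, $m\le b$ and $a\le b$ imply $a\le w\le b$ for some $w\in W$.*

*Proof.* For a cut in $[m,z^nm]$, whether an element $a\le z^nm$ belongs to $A$ depends only on $\{w\in W:a\le w\}$. So intervals are finite. By (J) there are finitely many orbits. The stabiliser of a cut $f$ preserves the finite nonempty set $P\cap[z^{-n}f,f]$, so it is finite. □

## 2. Changing the lattice without changing the group

### *Attaching cells*

Let $Y$ be obtained from some $X(L)$ by identifying vertices and adding vertices and edges. It is good. We write $e$ both for an oriented edge and for the point it defines in the link of its origin.

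The edge $e$ spans an interval $[e]$ of $L$, or a two-element chain if $e$ is new. The other elements of $[e]$, apart from its ends, give the *inner vertices* of $e$. If there are none, $e$ is an *atom*. Equivalently, $e$ is minimal in its link, or $\bar e$ is maximal in its link.

Let $e_1\cdots e_n$ be a closed path with $n\ge3$. Placing $[e_1],\dots,[e_n]$ end to end periodically gives a periodic lattice. Its complex is a finite cone, which we call the *cell* with *sides* $e_i$. We glue it to $Y$ along the order complexes of the $[e_i]$. Up to homotopy this attaches a disc. The pairs $(e_{i+1},\bar e_i)$ are the *corners* of the cell.

**Lemma 2.1.** *Attach a locally finite family of cells to $Y$. Assume that:*

*(a) no side is the reverse of a side, and no end of a side is an inner vertex of a side;*

*(b) the corners in each link can be ordered so that the two points of each corner are at distance at least 6 in the link as modified by the earlier corners.*

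*Then the result is good. If all sides are atoms, (b) can be replaced by:*

*(b′) adding one edge per corner to the links creates no cycle of length at most 4.*

*In both cases, an atom remains an atom unless its reverse is a side.*

*Proof.* Suppose we insert into a lattice a finite lattice with its extremities removed, between two elements $\alpha<\beta$. The result is a lattice. Indeed, the join of a new element with an old element $p\not\le\alpha$ is $p\vee\beta$, and old joins are unchanged.

Let $u$ be an inner vertex of a side $[x,y]$. The cell changes $\mathrm{Lk}(u)$ by such an insertion between $y$ and $zx$. Two insertions could interfere only if $zx_1\le y_2$. Then $x_2<u<y_1<y_2$, contrary to (a).

A corner $(s,t)$ adds the relations $a<b$ for $a\le s$ and $t\le b$, and then makes an insertion between $s$ and $t$. By (a), earlier corners have changed neither the set below $s$ nor the set above $t$. Since $s,t$ are far apart, none of these relations held before. The new chains are therefore exactly the simplices supplied by the cell.

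It remains to check that the new relations preserve the lattice condition. Let $a,a'\le b,b'$, where $a\le b'$ is new.

- If $a'\le s$ and $t\le b$, take $c=s$.
- If only $a'\le s$ holds, apply the old condition to $a,a'\le b,s$. The case where only $t\le b$ holds is symmetric.
- If neither holds, then $s\ge a\le b\ge a'\le b'\ge t$ is an old path of length at most 5, contrary to (b).

For atomic sides, $s$ is minimal and $t$ is maximal, so this path has length at most 3 and (b′) suffices. Finally, a minimal element loses minimality only if it is the point $t$ of a corner. □

### *Sources*

Fix a model, and a vertex $o$ with trivial stabiliser in $\Gamma$. A *loop* is a $\Gamma$-orbit of oriented edges with both ends in $\Gamma o$. It corresponds to an element $s\in G$ with $o<so<zo$, and it has two *directions* $s,\bar s$ in $\mathrm{Lk}(o)$. A family of $k$ loops is *$r$-sparse* if its $2k$ directions are pairwise at distance at least $r$. We call $o$ a *source* if it carries a 4-sparse family of 14 atomic loops.

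To form the *product* of loops $s_1,\dots,s_n$, with $n\ge2$, add a new loop $t$ and an orbit of cells $s_1\cdots s_nt$. The complex remains simply connected. If Lemma 2.1 applies, we obtain a new model, in which $t=z(s_1\cdots s_n)^{-1}$.

**Lemma 2.2.** *Let $o$ be a source, let $k,r$ be integers, and let $G'$ be a subgroup of finite index in $G$. By forming products, we can obtain an $r$-sparse family of $k$ atomic loops that belong to $G'$ and whose directions are at distance at least $r$ from the original link.*

*Proof.* Name the loops $a_i,b_i$, for $i\in\mathbb Z/7$. For $j\in\{1,2,4\}$, let $a_{ij}$ be the product of $a_i,a_{i+j}$, and let $b_{ij}$ be the product of $b_i,b_{i+j}$. Let $c_{ij}$ be the product of $a_{ij},b_{ij}$.

The corner edges form two copies of the Heawood graph, of girth 6, joined by paths of length 3. They also form 42 pendant paths of length 2, which end at the directions of the $c_{ij}$. A new cycle that uses old edges contains an old path between two directions of the family, so it has length at least 5. Thus (b′) holds. The 21 loops $c_{ij}$, together with any unused loops of a larger 4-sparse family, are again 4-sparse. Repeating this gives arbitrarily large 4-sparse families.

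Next divide such a family into disjoint groups and form the product of each group. Again (b′) holds. Each new direction hangs on its own old direction. So the new family is sparser by 2, and its distance from the original link increases until that distance reaches $r$. Repeat.

Finally, let $q\ge2$ be a multiple of the exponent of the quotient of $G$ by the normal core of $G'$. Take many loops with the same image in this quotient. Products of $q$ of them have image $z$, and products of $q+1$ of these have trivial image. □

**Lemma 2.3.** *Let $o$ be a source, and let $u\notin\Gamma o$ be a vertex with trivial stabiliser. The complex maps equivariantly to that of another model, in such a way that the only effect on vertices is to identify $\Gamma u$ with $\Gamma o$. The identified vertex is a source.*

*Proof.* Let $\gamma$ be a shortest path from $u$ to $\Gamma o$ made of atoms, traversed in either direction. Its vertices lie in distinct orbits.

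Build a triangulated disc $D$ with no interior vertex, oriented so that every triangle is a directed cycle. Start with a triangle on the first edge of $\gamma$. Around the next vertex of $\gamma$, add triangles until there are five or six, and declare the last free edge to be the next edge of $\gamma$. The parity lets us choose its orientation. Continue along $\gamma$. The boundary of $D$ is $\gamma\delta$ for a nonempty path $\delta$.

Apply Lemma 2.2 with $r=5$, and label the edges of $\delta$ by distinct loops of the resulting family, keeping 14 loops unused. Then $\gamma\delta$ leads from $u$ to some $go$. Identify $hu$ with $hgo$ for all $h\in\Gamma$, and attach an orbit of copies of $D$, with new edges as diagonals. Up to homotopy we have added edges and then discs having these edges as free faces. The result is therefore simply connected.

Each vertex of $D$ adds a path to a link, and these paths have disjoint interiors. At an interior vertex of $\gamma$, the path has length at least 5. Every other path ends at a direction of a loop of $\delta$. That direction ends no other path, and it is at distance at least 5 from all other ends. So (b′) holds, and the unused loops remain 4-sparse. □

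**Proposition 2.4.** *If $G$ is torsion-free and has a model with a source, then $G$ is a Garside group with Garside element $z$.*

*Proof.* All stabilisers are trivial. Apply Lemma 2.3 until one orbit remains. □

A *line* in a periodic lattice is an injection of $\mathbb Z^2$, taking $(1,1)$ to the shift $z$, such that $e+(1,0)$ covers $e$ and is incomparable with $e+(0,1)$, for every $e$.

**Remark 2.5.** Suppose the model has an invariant family of disjoint lines, and no loop of the source is an edge of a line. In Lemma 2.3, orient the edges of $\gamma$ that lie on lines as the atoms of those lines. Then no cell has two sides on a line, or a side that reverses an atom of a line. So Lemmas 2.2 and 2.3 preserve the lines, which stay disjoint if $o$ lies on none of them. A source outside $\Gamma o\cup\Gamma u$ stays a source, because its link only receives paths of length at least 5.

## 3. Lattices for relatively hyperbolic groups

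**Theorem 3.1.** *Suppose that $\Gamma$ is finitely generated, is not virtually cyclic, and has no nontrivial finite normal subgroup. Suppose that it is hyperbolic relative to a finite, possibly empty, family $\mathcal H$ of proper subgroups, and that the preimage $\tilde H\le G$ of each $H\in\mathcal H$ has a model $L_H$.*

*(i) The group $G$ has a model with two sources in distinct orbits. In particular, if $G$ is torsion-free, it is a Garside group with Garside element $z$.*

*(ii) If each $L_H$ is $\mathbb Z^2$, with $\tilde H$ acting by translations and $z=(1,1)$, this model can be chosen to contain an equivariant copy of each $G\times_{\tilde H}L_H$. These copies consist of pairwise disjoint lines that miss the sources.*

*Proof.* **Step 1: a poset.** The group $\Gamma$ acts acylindrically on its relative Cayley graph [Os3]. By [MS], it contains an almost malnormal free subgroup of rank 14 that is quasi-isometrically embedded in this graph. By [Os2, Theorem 1.5], such a subgroup can be added to the peripheral family. Add two of them in turn.

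Let $\mathcal C$ be the coned-off Cayley graph for the enlarged family. It is hyperbolic and fine: each edge lies on finitely many circuits of each length [Bo]. Fix $k$ so that $k$-local geodesics are embedded uniform quasi-geodesics, and call them *taut*.

Let $F$ be either added subgroup. Its preimage $F\times\langle z\rangle$ has a model whose complex is the Cayley tree, and every vertex of this tree is a source. Lemma 2.2 gives a model $L_F$ with vertex set $F$. At $o=1$ it has an $r$-sparse family of 28 atomic loops, at distance at least $r$ from the original link. The number $r$ is fixed in Step 3 and depends only on $\mathcal C$.

Let $P$ be the disjoint union of $G$ and of the sets $G\times_{\tilde H}L_H$, for $H$ in the enlarged family. It is a disjoint union of periodic lattices $L_v$, indexed by the vertices of $\mathcal C$; for a group element, $L_v\cong\mathbb Z$. Choose lifts $\tilde\sigma$ of the generators $\sigma$ of $\Gamma$, taken in a finite symmetric set, and base points $p_H\in L_H$. For a large integer $K$, impose
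$$g\le z^Kg\tilde\sigma,\qquad g\le z^Kgp_H,\qquad gp_H\le z^Kg\qquad(g\in G).$$

Write $P=X\times\mathbb Z$, so that $X$ is a union of *pieces* $X_v$. Each oriented edge of $\mathcal C$ gives a *bridge* between two pieces, whose weight is $K$ plus an integer independent of $K$. A *route* is a sequence of bridges and of moves inside pieces, the latter weighted by the function $d$ of the piece. Its *stops* are its ends and the ends of its bridges.

Suppose the path in $\mathcal C$ underlying a route is not taut. A shortest non-geodesic subpath has length at most $k$. It is a backtrack, or it forms a circuit with a geodesic having the same ends. Replacing it by that geodesic removes $j\ge1$ bridges. By fineness there are finitely many such configurations up to $\Gamma$. So the triangle inequality in the end pieces shows that the weight drops by at least $jK-D$, with $D\ge0$ independent of $K$.

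Take $K>D$. Two vertices of $\mathcal C$ are joined by finitely many taut paths. Hence any $x,y\in X$ are joined by a route of least weight $d(x,y)$, and it is taut. We fix one and call it *the route* from $x$ to $y$.

A closed route with $n$ bridges has weight at least $n(K-D)$. So our relations generate a partial order, which induces the given order on each $L_v$, and distinct pieces are at distance at least $K-D$. The route from $x$ to $y$ has at most $\rho(x,y)$ bridges, and any two of its stops are within $\rho(x,y)$ of each other. Thus balls are finite and $P$ is periodic.

**Step 2: completion.** For $x\notin X_v$, let the *gate* $x_v$ be the point at which a chosen taut path from the piece of $x$ enters $X_v$. For $x\in X_v$, put $x_v=x$. We use two standard properties of relatively hyperbolic groups.

- **(G)** There is a constant $c\ge1$, independent of $K$, with the following property. A taut route from $a$ to $b$ either misses $X_v$, and then $\rho(a_v,b_v)\le c$, or it enters $X_v$ within $c$ of $a_v$ and leaves within $c$ of $b_v$. For the pieces of $F$, this holds in the word metric of $F$, with a constant $c_0$ depending only on $\mathcal C$.
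- **(T)** There is a constant $C$ such that, in a triangle of taut routes, each stop of one side is within $C$ of a stop of another side.

Property (G) is bounded coset penetration. Thinness of the relevant bigon or triangle puts the two edges at $v$, if distinct, on a circuit of bounded length, and fineness applies. Property (T) follows from [Os1, Proposition 3.15 and Theorem 3.26].

Choose $K\ge D+20c$. Parts A and B of the Appendix deduce (J) and (S). So $\bar P$ is a model.

**Step 3: the loops stay far apart.** Let $X_v=F$. In the link of $o$ in $L_F$, identify the original directions to a single point $*$. Extend the map $\theta$ of Lemma 1.1 by $\theta(o)=*$. It is then 2-Lipschitz for the word metric of $F$. For $x\in X$, put $\theta(x)=\theta(x_v)$.

Suppose $[a,o,b]>0$. The route from $a$ to $b$ either misses $X_v$, or crosses it from $p$ to $q$ with $[p,o,q]>0$. In both cases, (G) shows that $\theta(a)$ and $\theta(b)$ are within $4c_0+2$.

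Let $f_0,\dots,f_n$ be a path between two of our directions in the link of $o$ in $\bar P$. Choose $a_i\le f_i\le b_i$ in $P$ with $a_i\not\le o$ and $zo\not\le b_i$, taking $a_i=f_i$ at both ends. If $f_i\le f_j$, then $[a_i,o,b_j]>0$. Hence $\theta(a_i)$ and $\theta(a_{i+1})$ are within $8c_0+4$. With $r=12(8c_0+4)$, the 28 loops are 12-sparse in $\bar P$.

**Step 4: lines.** In case (ii), Part C of the Appendix enlarges $\bar P$ to a model containing the required lines, without changing the interval $[o,zo]$.

**Step 5: atoms.** The 28 loops need not be atoms any longer. However, their inner vertices lie neither on the new lines nor in $X$. Indeed, a point of $X$ at distance 1 from $o$ lies in the piece of $o$, where the loops are atoms.

Divide the loops into 14 pairs and form the product of each pair. Condition (a) of Lemma 2.1 holds. Each direction occurs in one corner, and a corner adds relations only among points within distance 1 of its two directions. So (b) holds too. The 14 new loops are atomic and 4-sparse. Doing this for both free subgroups gives two sources. The last assertion of (i) follows from Proposition 2.4. □

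## 4. Link groups become Garside groups

Let $M$ be as in Theorem B and let $\Gamma=\pi_1M$. Cut $M$ along tori and one-sided Klein bottles into its geometric pieces. Each piece is hyperbolic, or is Seifert with nonempty boundary and a base orbifold of negative Euler characteristic. The group $\Gamma$ acts on the dual tree, the Klein bottles giving inversions.

For a Seifert vertex $v$, let $\Gamma_v$ be its stabiliser and let $f_v$ be a regular fibre. Fibres at adjacent vertices are independent.

**Condition $(*)$.** Each $f_v$ is central in $\Gamma_v$, so that the $f_v$ can be chosen equivariantly. Moreover, there is a $\Gamma$-invariant choice of homomorphisms $\varphi_v:\Gamma_v\to\mathbb Q$ and numbers $y_v\in\mathbb Q$ such that
$$\varphi_v(f_v)\ne y_v,\qquad \varphi_w(f_v)=y_v\quad\text{for every Seifert vertex $w$ adjacent to $v$.}$$

This is a finite system of linear equations and inequations.

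**Proposition 4.1.** *If $(*)$ holds, then $\Gamma\times\langle z\rangle$ is a Garside group with Garside element $z$.*

*Proof.* First suppose that all pieces are Seifert. Steps 1–3 also apply when there is a single piece and no edge.

**Step 1: planes.** Let $T$ be the torus group of an edge $vw$. Define $h_T:T\to\mathbb Q$ by $h_T(f_v)=y_v$ and $h_T(f_w)=y_w$. Let $T$ act on $\mathbb Q^3$ by the translations $(\varphi_v,\varphi_w,h_T)$, and let $z=(1,1,1)$.

If the edge is inverted, this homomorphism is equivariant for the exchange of the first two coordinates. Since $H^2(\mathbb Z/2;\mathbb Q^3)=0$, the action extends to an affine action of the whole edge stabiliser. Multiplying all the data by an integer, we may assume that everything is integral. We call this copy of $\mathbb Z^3$ the *plane* of the edge.

**Step 2: pieces.** The group
$$G_v=(\Gamma_v\times\langle z\rangle)/\langle f_vz^{-y_v}\rangle$$
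is a central extension, by $\langle z\rangle$, of the Fuchsian group $\Gamma_v/\langle f_v\rangle$. This Fuchsian group is hyperbolic relative to the boundary subgroups given by the edges at $v$. The preimage of such a subgroup acts on $\mathbb Z^2$ by $(\varphi_w,h_T)$. This action is well defined because $\varphi_w(f_v)=h_T(f_v)=y_v$. It is a model because $\varphi_w(f_w)\ne h_T(f_w)$.

Theorem 3.1(ii) gives a model $L'_v$ for $G_v$, with one line for each edge at $v$. Put $L_v=\mathbb Z\times L'_v$, where $\Gamma_v$ acts on the first factor by $\varphi_v$ and $z$ acts on it by 1. The element $f_vz^{-y_v}$ translates that factor nontrivially. So $L_v$ is a model for $\Gamma_v\times\langle z\rangle$. It contains the planes $\mathbb Z\times(\text{line})$, which are disjoint.

**Step 3: gluing.** Glue the complexes $X(L_v)$ along their planes, following the tree. The result is simply connected. We check that it is good at a vertex $m$ of a plane.

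There, the two intervals $[m,zm]$ are glued along the cube spanned by $e_1,e_2,e_3$, which is a sublattice of both. By the definition of a line, $e_1$ and $e_2$ are atoms on both sides, and $e_3$ is maximal in the link of $L'_v$ and in that of $L'_w$. Therefore a proper element of the cube can lie above a point off the cube only if its third coordinate is 1. It can lie below such a point only if its third coordinate is 0.

So the union of the two orders is transitive, and points off the cube on opposite sides are incomparable. Joins of points on the same side are unchanged. For points $p,q$ on opposite sides, the join is the join of the least elements of the cube above $p$ and above $q$. The complex is thus good. By the description of $L(Y)$ in Proposition 1.2, the glued set is a model for $\Gamma\times\langle z\rangle$.

**Step 4: a source.** Suppose there is an edge $vw$, and fix a point $m$ of its plane. Before gluing, use Lemma 2.3 and Remark 2.5 to make the images of $m$ in $L'_v$ and $L'_w$ into sources. If $v$ and $w$ lie in the same orbit, this may use both sources of Theorem 3.1.

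The elements fixing the first coordinate of $L_v$ map onto a subgroup of finite index in $G_v$. By Lemma 2.2, there are arbitrarily many atomic loops in this subgroup whose directions are far from the line. They lift to atomic loops $s$ at $m$ in $L_v$. Similarly we obtain loops $t$ at $m$ in $L_w$.

The least element of the cube above $s$ is $e_2+e_3$, and the least one above $t$ is $e_1+e_3$. So $s\vee t=zm$, and dually $\bar s\wedge\bar t=m$. Hence the pairs $s,t$ and $\bar s,\bar t$ have no common neighbour in the link.

Add a new loop $e$, and fill the hexagon $s_1\bar t_1s_2\bar t_2s_3\bar e$ with six directed triangles around a new vertex. The link of the new vertex is a hexagon. The link of $m$ receives six disjoint paths of length 2. Four of them join pairs with no common neighbour, and two are pendant and end at $e$ and $\bar e$. So (b′) holds.

Do this 14 times, using distinct loops throughout. The new loops $e$ are atomic and 4-sparse, and the complex remains simply connected. Proposition 2.4 now applies.

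**Step 5: the general case.** Suppose $M$ has a hyperbolic piece. Then $\Gamma$ is hyperbolic relative to the groups of the complementary components of the hyperbolic pieces, where all tori are first thickened [BW].

Such a component is a union of Seifert pieces, a thickened torus, or a twisted $I$-bundle over the Klein bottle. In the first case, Steps 1–3 give a model. In the other two, $\mathbb Z^3$ is a model. For the Klein bottle group, use the translation $(1,-1,0)$ and the map $(a,b,c)\mapsto(b+1,a,c)$. Apply Theorem 3.1(i). □

**Proposition 4.2.** *If $M$ is a link exterior in $S^3$, then $(*)$ holds.*

*Proof.* There is no Klein bottle in $S^3$, so the bases are orientable and the fibres are central. In each Seifert piece $M_v$, choose an interior regular fibre $k_v$, with meridian $\mu_v$.

In $H_1(M_v\setminus k_v;\mathbb Q)$, the class $f_v$ and the fibres $f_w$ of the adjacent Seifert pieces are linearly independent. Indeed, $f_v\neq0$, and the $f_w$ project to nonzero multiples of distinct boundary circles of the punctured base. So there is a class $\eta_v\in H^1(M_v\setminus k_v;\mathbb Q)$ with $\eta_v(f_v)=1$ and $\eta_v(f_w)=0$.

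On the complement of all the $k_u$, put
$$\lambda=-\sum_u\eta_u(\mu_u)\,\mathrm{lk}(\,\cdot\,,k_u).$$
The class $\varphi_v=\lambda+\eta_v$ vanishes on $\mu_v$, so it extends over $M_v$. Let $y_v$ be the value of $\lambda$ on a regular fibre of $M_v\setminus k_v$. Then $\varphi_w(f_v)=y_v$ and $\varphi_v(f_v)=y_v+1$. □

*Proof of Theorem A.* If the exterior is Seifert, then $\Gamma$ is Garside [Ha], and it has a central Garside element $\Delta$. The product monoid for $\Gamma\times\langle t\rangle$ has the Garside element $z=\Delta t$, and $\Gamma\times\langle t\rangle=\Gamma\times\langle z\rangle$.

For every other non-split link, apply Propositions 4.1 and 4.2. The group of a split link is a free product of groups of non-split links. It is hyperbolic relative to these factors, so Theorem 3.1(i) applies. □

**Corollary 4.3.** *Let $\Gamma$ be a link group. Let $S$ be the set of divisors of $z$, other than $1$ and $z$, in the monoid of Theorem A, and write $\bar s=s^{-1}z$. The words $s_1\cdots s_n$ over $S$ with $\bar s_i\wedge s_{i+1}=1$ for all $i$ form a geodesic biautomatic structure with uniqueness on $\Gamma$. This structure can be computed from a diagram.*

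*Proof.* The Cayley graph of $(\Gamma,S)$ is the 1-skeleton of $X(L)$, and these words label the normal paths. They are recognised by the automaton that remembers the last letter read. By (1.1), and the same estimate for a change of origin, normal paths fellow-travel at distance 1.

To compute the structure, enumerate the finite one-vertex good complexes together with the Tietze transformations of their presentations. Stop when the Wirtinger presentation appears. Theorem A guarantees that it does. □

## 5. Other 3-manifold groups

We now prove that $(*)$ is necessary. The first lemma is an analogue for models of Picantin's description of the quasi-centre [Pi1].

**Lemma 5.1.** *Let $G$ act freely on a model $L$, and let $C$ be the centraliser of a finite set. Some retract $L_0$ of a sublattice of $L$ is a model for $C$ with the following property. Its monotone $C$-equivariant self-maps form a group $\mathcal Z$ that is isomorphic to $\mathbb Z^r$ with the product order, and $Z(C)$ has finite index in $\mathcal Z$.*

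*Proof.* For large $n$, consider the points $x$ with $z^{-n}x\le gx\le z^nx$ for all $g$ in the given set. They form a nonempty $C$-invariant sublattice. Write $x=hx_i$, where the $x_i$ represent the $G$-orbits. There are finitely many possibilities for the elements $h^{-1}gh$, so this sublattice has finitely many $C$-orbits. Among its monotone equivariant retracts, which are lattices, choose $L_0$ with the fewest orbits.

Let $\psi\in\mathcal Z$. Some power of $\psi$ is idempotent on the set of orbits, and so it is bijective on its image. For each $j$, it then permutes the finitely many orbits of pairs $x\le y\le z^jx$ in that image. Hence it is an automorphism of its image, which is therefore a retract. By minimality, $\psi$ is an automorphism of $L_0$.

So $\mathcal Z$ is a lattice-ordered group for the pointwise order. It has finite intervals and the order unit $z$. By Birkhoff's theorem [Bi, Chapter XIII], it is $\mathbb Z^r$ with the product order.

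After taking a power, we have $\psi x=cx$ for some point $x$ and some $c\in C$. Conjugation by $c$ permutes $\{g\in C:x\le gx\le z^jx\}$, which is a finite generating set for large $j$. So some power $c^k$ is central. Then $\psi^kc^{-k}$ fixes $x$, so it has finite order and is trivial. □

*Proof of Theorem B.* Sufficiency is Proposition 4.1. Conversely, suppose that $\Gamma\times\mathbb Z$ is Garside. Since $\Gamma$ has trivial centre, a central power $z$ of the Garside element lies in the factor $\mathbb Z$. So $\Gamma\times\langle z\rangle$ acts freely on a model. Put
$$\tau(g)=\lim_{n\to\infty}\tfrac1n\max\{k:z^kx\le g^nx\}.$$
This is a conjugacy invariant, and it does not depend on $x$.

Let $v$ be a Seifert vertex. The centraliser of $f_v$ is $C=\Gamma_v^0\times\langle z\rangle$, where $\Gamma^0_v\le\Gamma_v$ is the subgroup preserving the orientation of the fibre [JS]. Its centre is $\langle f_v,z\rangle$. Lemma 5.1 gives a model $L_0$ with $\mathcal Z=\mathbb Z^2$. Choose positive multiples $u,u'\in Z(C)$ of the two basis vectors, with $uu'=z^k$. Then $u^nx\wedge u'^nx=x$ for all $x$ and all $n\ge0$.

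For each boundary torus group $T$ of $v$, apply Lemma 5.1 again, inside $L_0$, to $A=T\times\langle z\rangle$. This gives independent homomorphisms $h_1,h_2,h_3:A\to\mathbb Q$ with $h_i(z)=1$ and $\tau|_A=\min h_i$. In particular, $\tau$ determines the set $\{h_1,h_2,h_3\}$. The relation $u\wedge u'=1$ survives in sublattices and retracts. So the supports of $u$ and $u'$ partition $\{1,2,3\}$.

Let $L^1$ be the poset associated with the preorder "$x\le u'^ny$ for some $n$". Define $L^2$ in the same way using $u$. The map $L_0\to L^1\times L^2$ reflects the order, since $u^ny\wedge u'^ny=y$. It is onto, since $u'^nx\wedge u^ny$ has the components of $x$ and $y$ for large $n$.

So the Hasse graph of $L_0/\langle u,u'\rangle$ is the product of those of $L^1/\langle u\rangle$ and $L^2/\langle u'\rangle$. The hyperbolic group $C/\langle u,u'\rangle$ acts properly and cocompactly on it. Hence one factor is finite, say the first.

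Let $x_1,\dots,x_p$ represent $L^1/\langle u\rangle$, and write $gx_i=u^{n_i}x_{\sigma(i)}$ for $g\in C$. Then $\varphi_v(g)=\frac kp\sum n_i$ is a homomorphism. For $a\in A$, some element $a^ju^{-n}$ with $j>0$ acts trivially on $L^1$, and so it is bounded above and below by powers of $u'$. Therefore $h_i=\varphi_v|_A$ for every $i$ in the support of $u$. That support consequently has one element, say 1.

The forms $h_2$ and $h_3$ vanish on $u$ and equal 1 on $z$. So they take a common value $y_v$ on $f_v$, independent of $T$. Since $\varphi_v(u)\ne0$, we have $y_v\ne\varphi_v(f_v)$.

The rays of $u$ and $u'$ bound the cone $\{\tau\ge0\}$ in $Z(C)$. Only the first is extreme in the corresponding cones of the groups $A$. So conjugation by $\Gamma_v$ preserves this ray, and hence fixes $u$. As it also fixes $z$, it fixes $f_v$. Thus $f_v$ is central, and we can transport $(\varphi_v,y_v)$ equivariantly.

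Finally, let $w$ be a Seifert vertex adjacent to $v$ along $T$. Then $\varphi_w|_A$ is one of the $h_i$. If it were $h_1$, the elements $u$ attached to $v$ and to $w$ would be proportional. This is impossible, because $\langle f_v,z\rangle\cap\langle f_w,z\rangle=\langle z\rangle$. Hence $\varphi_w(f_v)=y_v$. □

**Example 5.2.** Let $\Sigma$ be a pair of pants with oriented boundary $c_1,c_2,c_3$, and let $M_v=\Sigma\times S^1$, with fibre $f$. Glue its first torus to its second by $c_1\mapsto-c_2$ and $f\mapsto f+c_2$. To its third torus, glue another copy $M_w$ of $\Sigma\times S^1$, with $f_w=c_3$. To a second torus of $M_w$, glue a trefoil exterior whose longitude is $f_w$.

The result has one boundary torus. Suppose it satisfies $(*)$. The longitude is null-homologous in the trefoil exterior, so $y_w=0$ and $\varphi_v(c_3)=0$. The self-gluing gives $\varphi_v(f+c_1)=\varphi_v(f+c_2)=y_v$. Adding these equations gives $\varphi_v(f)=y_v$, a contradiction. So Theorem A fails for some 3-manifolds bounded by a torus.

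**Question.** Can the lattice of Theorem A be chosen of size polynomial in the crossing number?

## Appendix

We keep the notation of Theorem 3.1. Enlarge the constant $C$ of (T) so that it exceeds $c$ and the $\rho$-length of every bridge, and put $R=40C$. We use the identity
$$[a,y,b]-[a,x,b]=[a,y,x]+[x,y,b]-\rho(x,y).\tag{A.1}$$
By (G), for $y\in X_u$ we also have
$$[a,a_u,y]\le c,\qquad [y,b_u,b]\le c.\tag{A.2}$$

If $\rho(a,x)>R$, the route from $a$ to $x$ falls into one of two cases.

- **(I)** It has a stop $y$ with $4C<\rho(x,y)\le R$.
- **(II)** It crosses a piece $X_u$ from a point farther than $R$ from $x$ to a point $q$ with $\rho(q,x)\le4C$. In this case $\rho(x,a_u)>39C$.

We use the same letter for an element of $P$ and for its image in $X$, and write $t_a$ for the $\mathbb Z$-coordinate of $a$. For $a\le b$, put
$$\Phi_{ab}(x)=t_a+d(a,x)+d(x,b)-t_b .$$
This function is 1-Lipschitz and at most $[a,x,b]$. If $\Phi_{ab}(x)\le0$, then some lift of $x$ lies between $a$ and $b$.

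### *A. Condition (J)*

Let $(A,B)$ be a cut, and let $\Phi=\max_{a\in A,\,b\in B}\Phi_{ab}$. This is the sum of a maximum over $A$ and a maximum over $B$. It suffices to prove that $\min\Phi\le4R$. Suppose instead that the minimum is attained at $x$ and that $\Phi(x)=\Phi_{ab}(x)>4R$.

*Case (I).* Let $\Phi_{a'b'}(x)\ge\Phi(x)-R$. Then $\Phi_{ab}(x)$, $\Phi_{ab'}(x)$ and $\Phi_{a'b}(x)$ all exceed $3R$. So the three corresponding routes have no stop within $3R$ of $x$.

By (T), $y$ is within $C$ of a stop of the route from $x$ to $b'$. It is also within $C$ of a stop of the route from $x$ to $b$, and that stop is within $C$ of a stop of the route from $a'$ to $x$. Hence $[x,y,b']\le C$ and $[a',y,x]\le2C$. By (A.1), $\Phi_{a'b'}(y)<\Phi(x)$.

For all other pairs, the same inequality follows from the Lipschitz bound. This contradicts the choice of $x$.

*Case (II).* Let $\kappa$ be the maximum, over $a'\in A$ and $b'\in B$, of
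$$t_{a'}+d(a',a'_u)+d(a'_u,b'_u)+d(b'_u,b')-t_{b'} .$$
It is finite by (A.2). In $L_u$, each element $(a'_u,\,t_{a'}+d(a',a'_u))$ lies below each element $z^\kappa(b'_u,\,t_{b'}-d(b'_u,b'))$. At the join of the former elements we have $\Phi\le\kappa$. Hence $\kappa\ge\Phi(x)$.

Let $(a',b')$ attain $\kappa$. If the route from $a'$ to $b'$ met $X_u$, then (G) would give $\kappa\le2c$. So it misses $X_u$, and $\rho(a'_u,b'_u)\le c$. By (A.2),
$$\Phi(x)\ge\Phi_{a'b'}(x)\ge\Phi_{a'b'}(q)-4C\ge\Phi(x)+\rho(q,b'_u)-7C .$$
Therefore $\rho(x,b'_u)\le11C$, and $\Phi_{ab'}(x)\ge\Phi_{a'b'}(x)\ge\Phi(x)-7C$.

On the other hand, $\rho(a_u,b'_u)>c$. So the route from $a$ to $b'$ meets $X_u$, and leaves it within $12C$ of $x$. This gives $\Phi_{ab'}(x)\le12C$, a contradiction. □

### *B. Condition (S)*

We claim that if $[a,x,b]>0$, then $[a,y,b]<[a,x,b]$ for some $y$ within $2R$ of $x$. If the route from $a$ to $b$ has a stop within $2R$ of $x$, take that stop. Otherwise $\rho(a,x)>R$.

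In Case (I), property (T) gives $[x,y,b]\le C$, and (A.1) proves the claim.

In Case (II), let $p',q'$ be the points where the route from $a$ to $b$ enters and leaves $X_u$. If it misses $X_u$, put $p'=q'=a_u$. By (G) and (A.2), the difference $[a,y,b]-[p',y,q']$ varies by at most $6C$ as $y$ ranges over $X_u$.

Starting at $q$, apply Lemma 1.1(i) in $L_u$ up to $11C$ times. We reach a point $y$ within $15C$ of $x$ at which $[p',y,q']$ has either dropped by $11C$ or become zero. In the first case, $[a,y,b]\le[a,x,b]-C$. In the second, the route meets $X_u$, because $y\ne a_u$; hence $[a,y,b]=0$. This proves the claim.

Now let $a\le z^nm$, $m\le b$ and $a\le b$. Then $\Phi_{ab}(m)\le n$. Applying the claim at most $n$ times gives an element $w\in[a,b]$ with $\rho(m,w)\le2Rn$. If $w\ge z^{n+1}m$, replace $w$ by $z^{-1}w$. If $w\le z^{-1}m$, replace it by $zw$. Both changes keep $w$ in $[a,b]$. Repeating them leaves finitely many possibilities for $w$. □

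### *C. The lines*

Let $v$ be a coset of a member of the original family $\mathcal H$. Write $L_v=\mathbb Z^2$, with coordinates $(\alpha,\beta)$, so that $\alpha-\beta$ identifies $X_v$ with $\mathbb Z$.

For $x\in\bar P$, let $x^+$ be the infimum in $\mathbb Z^2$ of the elements of $L_v$ above $x$. Let $x^-$ be the supremum of those below $x$. The map $x\mapsto x^+$ preserves joins, and $x\mapsto x^-$ preserves meets.

For $x\in P$, (A.2) shows that $x^+$ and $x^-$ lie over points within $c$ of $x_v$. By (G), the value $\alpha(x^+)$ is attained by an element above $x$ that also lies over such a point. This and the dual statement give
$$x^--(0,2c)\le x\le x^++(0,2c).$$
These inequalities extend to $\bar P$, whose elements are finite joins, and finite meets, of elements of $P$.

For $e\in L_v$, let $e^\flat$ be the largest $x$ with $x^+\le e-(0,3c)$. Let $e^\sharp$ be the least $x$ with $x^-\ge e+(0,3c)$. Then
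$$z^{-3c}e\le e^\flat<e<e^\sharp\le z^{3c}e .$$

Let $Q$ be the union of $\bar P$ and a new copy $E_v$ of each such $L_v$. The operations $\flat,\sharp$ now apply to the new copies; for $x\in\bar P$ put $x^\flat=x^\sharp=x$. Declare $a\le b$ if $a^\sharp\le b^\flat$, or if $a\le b$ in a common $E_v$. This defines a periodic poset that induces the given orders on $\bar P$ and on each $E_v$. We need one estimate.

**(A.3)** *Let $a,b\in E_v$ and $m\in P$ satisfy $a\le z^nm$ and $m\le b$. If $\rho(m,X_v)\ge n+8c$, then $a^\sharp\le b^\flat$.*

Indeed, the originals $a_0,b_0\in L_v$ satisfy the same two inequalities. By (A.2), $[a_0,m,b_0]\ge\rho(m,X_v)-2c$. So $z^{6c}a_0\le b_0$, which proves (A.3).

*The completion $\bar Q$ is a model.* For a cut $(A,B)$, the element $m=\bigvee_{a\in A}a^\flat$ satisfies $m\le B$ and $A\le z^{6c}m$. This is (J).

For (S), we may assume $m\in P$. If $a^\sharp\le b^\flat$, take $w=a^\sharp\vee m$. Otherwise, (A.3) puts $a$ and $b$ in one of finitely many $E_v$. In each of these fix an element $e\le m$, and take the join of $a$ and $e$ in $E_v$. All these elements $w$ lie in a finite set.

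*The interval $[o,zo]$ is unchanged.* Distinct pieces are at distance at least $20c$. So by (A.3), a cut in this interval satisfies $a^\sharp\le b^\flat$ for all $a\in A$ and $b\in B$. It therefore equals $\bigvee_{a\in A}a^\sharp\in\bar P$.

*Each $E_v$ is a line.* Only the covering property needs proof. Let $e'=e+(1,0)$ in $E_v$, and suppose $e<f<e'$ in $\bar Q$. Choose $a\le f\le b$ in $Q$ with $a\not\le e$ and $e'\not\le b$.

The elements of $E_v$ below $b$ are closed under the joins of $\mathbb Z^2$. So $a\in E_v$ would give $e'=a\vee e\le b$. Hence $a\notin E_v$, and dually $b\notin E_v$.

We have $a^\sharp\le b^\flat$. This holds by definition unless $a,b$ lie in a common other copy. In that case it follows from (A.3), with $m=z^{-3c}e_0$ and $n=6c+1$, where $e_0$ is the original of $e$.

Consequently there are $a_1\le a^\sharp$ and $b_1\ge b^\flat$ in $P$ with
$$\alpha(a_1^+)=\alpha(e)+1,\qquad\beta(a_1^+)\le\beta(e)-3c,$$
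$$\alpha(b_1^-)=\alpha(e),\qquad\beta(b_1^-)\ge\beta(e)+3c .$$
Their gates on $X_v$ are more than $c$ apart. By (G), the route from $a_1$ to $b_1$ meets $X_v$, so some element of $L_v$ lies between $a_1$ and $b_1$. This gives $\alpha(a_1^+)\le\alpha(b_1^-)$, a contradiction. □
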